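\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\title[Volumes of end-periodic mapping tori]{A short proof of the lower volume bound\\ for end-periodic mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Field, Kent, Leininger, and Loving bounded the volume of the compactified mapping torus of a strongly irreducible end-periodic homeomorphism from below by a multiple of its translation length on the pants graph. We give a short proof of their theorem from classical facts of hyperbolic geometry. The proof uses no pleated surfaces, and an elementary induction replaces the Masur--Minsky theory on which the original argument depends.
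\end{abstract}

\maketitle

\section{Introduction}

The volume of a fibered hyperbolic $3$-manifold can be estimated from its monodromy. By a theorem of Brock \cite{Brock2}, it is comparable to the translation length of the monodromy on the pants graph, with constants determined by the fiber.

The same is true for a strongly irreducible end-periodic homeomorphism $f$ of an infinite-type surface. Here the relevant manifold is the compactified mapping torus $\overline M_f$, with its hyperbolic metric with totally geodesic boundary. Let $\tau(f)$ be the asymptotic translation length of $f$ on the pants graph. Field, Kim, Leininger, and Loving \cite{Upper} proved that $\Vol(\overline M_f)\le V_{\rm oct}\,\tau(f)$, where $V_{\rm oct}$ is the volume of the regular ideal octahedron. This paper gives a new proof of the opposite inequality.

\begin{theorem}[{Field--Kent--Leininger--Loving \cite[Theorem 1.1]{Lower}}]\label{T:main}
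Let $S$ be a surface with finitely many ends, all accumulated by genus, and let $f\colon S\to S$ be a strongly irreducible end-periodic homeomorphism. Then
\[
 C\,\tau(f)\le \Vol(\overline M_f)
\]
for a constant $C>0$ that depends only on the capacity of $f$.
\end{theorem}

The capacity records the Euler characteristics of a smallest core for $f$ and of $\partial\overline M_f$; see Section~\ref{S:prelim}. As in \cite{Lower}, the inequality is witnessed by one pants decomposition. Since $\tau(f)\le d(P,fP)$ for every $P$, it is enough to prove the following.

\begin{theorem}\label{T:pants}
For $f$ as above there are a constant $E$, depending only on the capacity of $f$, and a pants decomposition $P$ of $S$ such that every curve of $P$ has length at most $E$ in $\overline M_f$ and
\[
 d(P,fP)\le E\,\Vol(\overline M_f).
\]
\end{theorem}

\subsection*{Historical notes}

The plan of bounding pants distance by a number of short curves, and that number by the volume, is due to Brock \cite{Brock1}. His first step rests on \cite[Lemma 4.3]{Brock1}, which is deduced from the hierarchy theory of Masur and Minsky \cite{MM}. For quasi-Fuchsian manifolds, Bridgeman, Brock, and Bromberg \cite{BBB} later gave an analytic proof of the lower bound using the gradient flow of renormalized volume. The proof of Theorem~\ref{T:main} in \cite{Lower}, surveyed in \cite{Loving}, adapts Brock's plan and invokes his lemma.

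We also follow Brock's plan, and we keep three ideas from \cite{Lower}. These are to control the boundary of a core by playing area against Basmajian's collar, to bound the time that a curve spends in a compact subsurface, and to extend a short pants decomposition periodically over the ends. No lemma of \cite{Lower} is assumed.

Our induction is modeled on Larman's bound for diameters of polytopes \cite{Larman} and the combinatorial segments of Adiprasito and Benedetti \cite{AB}. The recursion resembles the construction of a hierarchy, and its surgery step is the usual subsurface projection, used on surfaces in $3$-manifolds by Minsky \cite{Minsky}. Interpolation by flips goes back to Thurston and Canary \cite{Canary}. Sweepouts controlled by area appear in work of Hass, Thompson, and Thurston \cite{HTT}, and our insertion of flat cylinders is a form of grafting.

\subsection*{Comparison with the original proof}

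The three hardest parts of the argument in \cite{Lower} are replaced as follows.

First, a minimal core is shown there to be boundary incompressible, by converting compressing disks into disks foliated by flow lines. Its boundary length is then bounded on a pleated surface. We instead take the neighborhoods of the ends as large as possible. Their boundary curves are then forced to occur in a short level set of the distance to $\partial\overline M_f$ (Proposition~\ref{P:junctures}).

Second, the interpolation in \cite{Lower} passes through simplicial hyperbolic surfaces. This requires control of cone angles and an approximation of pleated surfaces by spinning. We keep track only of area, so degenerate triangles and small cone angles do no harm (Lemma~\ref{L:path}).

Third, our interpolation can keep any prescribed multicurve short. This lets us bound pants distance by induction, fixing one curve at a time (Proposition~\ref{P:count}). Neither Brock's lemma nor any theorem about the geometry of the curve complex is needed. We make no attempt to obtain a good constant.

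\subsection*{Outline of the paper}

Section~\ref{S:prelim} gives the definitions and the classical results we use. Section~\ref{S:cores} finds a compact subsurface with short boundary in which all pants moves will take place. Section~\ref{S:interpolation} bounds pants distance in a compact subsurface, and Section~\ref{S:volume} completes the proof.

\section{Preliminaries}\label{S:prelim}

Surfaces are orientable, homeomorphisms preserve orientation, and $S$ is connected and without boundary. A \emph{curve} is an isotopy class of homotopically nontrivial simple closed curves. The boundary components of a compact surface count as curves, and they belong to each of its multicurves and pants decompositions.

\subsection{End-periodic homeomorphisms and their mapping tori}

A homeomorphism $f\colon S\to S$ is \emph{end-periodic} if, for some $m>0$, each end has a neighborhood that is mapped properly into itself by $f^m$ or by $f^{-m}$, and whose iterates under that map form a neighborhood basis of the end. The end is called \emph{attracting} or \emph{repelling} accordingly. A \emph{core} is a compact subsurface $Y$ with essential boundary such that $S-Y=U_+\sqcup U_-$, where $U_+$ and $U_-$ are unions of such neighborhoods of the attracting and repelling ends and $f^{\pm1}(U_\pm)\subset U_\pm$.

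A curve is \emph{reducing} if one of its iterates can be isotoped into $U_+$ and another into $U_-$. We assume throughout that $f$ is \emph{strongly irreducible}: there are no reducing curves, and no curve or essential proper line is periodic up to isotopy.

Put $\cU_\pm=\bigcup_{n\ge0}f^{\mp n}(U_\pm)$ and
\[
 \widetilde M_\infty=(S\times\mathbb R)\cup(\cU_+\times\{\infty\})\cup(\cU_-\times\{-\infty\})\subset S\times[-\infty,\infty].
\]
The \emph{compactified mapping torus} $M=\overline M_f$ is the quotient of $\widetilde M_\infty$ by $(x,t)\mapsto(f(x),t-1)$. It is a compact $3$-manifold whose boundary consists of the closed surfaces $S_\pm=\cU_\pm/\langle f\rangle$. By \cite[Proposition 3.1]{Upper} and Thurston's hyperbolization theorem, it has a hyperbolic metric $g_M$ with totally geodesic boundary. The \emph{capacity} of $f$ is the pair $(\chi(f),\xi(f))$, where $\chi(f)$ is the largest Euler characteristic of a core and $\xi(f)=\frac32|\chi(\partial M)|$.

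For a curve $\gamma$ in $S$, let $\ell(\gamma)$ be the length of its geodesic representative in $M$. A curve is \emph{$r$-short} if $\ell(\gamma)\le r$, and a multicurve is $r$-short if each of its curves is. Since $\pi_1M=\pi_1S\rtimes\mathbb Z$, every curve gives a primitive closed geodesic, and two curves give the same geodesic exactly when they lie in the same $f$-orbit. In particular $\ell(f\gamma)=\ell(\gamma)$.

\subsection{The pants graph}

The vertices of the \emph{pants graph} are pants decompositions. An edge replaces one curve by another meeting it minimally, and has length $1$ or $2$ according as the move takes place in a one-holed torus or a four-holed sphere. We write $d$ for the distance, which may be infinite on $S$, and set
\[
 \tau(f)=\inf_P\ \liminf_{n\to\infty}\frac{d(P,f^nP)}{n}.
\]

\subsection{Classical facts}

Let $W$ be a compact connected surface with $\chi(W)<0$ and $\partial W\ne\emptyset$. Let $\Teich(W)$ be its space of marked hyperbolic structures with geodesic boundary, and write $\ell_X$ for geodesic length in $X\in\Teich(W)$. The functions $b$ and $D$ below depend only on $\chi(W)$.

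\begin{enumerate}
\item[(F1)] A multicurve whose curves have $\ell_X\le R$ extends to a pants decomposition whose curves have $\ell_X\le b(R)$. This is Bers' theorem for surfaces with boundary \cite[Theorem 1.1]{Parlier}, applied to the complementary pieces.

\item[(F2)] Two pants decompositions whose curves have $\ell_X\le R$, for the same $X$, are at distance at most $D(R)$. Indeed, the collar lemma bounds their intersection number, which leaves finitely many pairs up to homeomorphism, and the pants graph of $W$ is connected. Compare \cite[Lemma 3.3]{Brock1}.

\item[(F3)] Two triangulations of $W$ with the same vertices are related, up to isotopy fixing the vertices and the boundary, by finitely many flips \cite{Hatcher}. Triangles may have sides or vertices identified. A \emph{flip} switches the diagonal of the square formed by two adjacent triangles.

\item[(F4)] A piecewise smooth Riemannian metric $g$ on $W$ defines a conformal structure on the interior. Let $X\in\Teich(W)$ be the convex core of its uniformization; it varies continuously with $g$ in the bi-Lipschitz topology. Extremal length satisfies
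\[
 \ell_X(\delta)/\pi\le\operatorname{Ext}(\delta)\le\tfrac12\ell_X(\delta)e^{\ell_X(\delta)/2}\le e^{\ell_X(\delta)}
\]
for every curve $\delta$ \cite{Maskit}. Hence the core of an annulus of modulus $\mu$ has $\ell_X\le\pi/\mu$, and the infimal $g$-length of $\delta$ satisfies $\ell_g(\delta)^2\le\area(g)\,e^{\ell_X(\delta)}$.

\item[(F5)] There is $\beta>0$, depending only on $\chi(\partial M)$, such that the $\beta$-neighborhood of $\partial M$ is an embedded collar $\partial M\times[0,\beta]$ \cite[Theorem 1.1]{Basmajian}.
\end{enumerate}

\section{Cores and junctures}\label{S:cores}

\subsection{Geodesic subsurfaces}

Fix an auxiliary hyperbolic metric on $S$, glued from pairs of pants with cuffs of length $1$, and represent curves by geodesics. A \emph{region} is a subsurface, closed as a subset of $S$ and possibly disconnected, whose boundary is a finite union of simple closed geodesics. A compact region has area $2\pi|\chi|$.

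Any subsurface $V$ that is closed in $S$ and has compact boundary straightens to a region $V^*$. To form it, add all disks bounded by components of $\partial V$, discard disk and annulus components, fill in complementary annuli, and isotope the boundary to geodesics. Each curve of $\partial V^*$ is isotopic to a component of $\partial V$. Equivalently, $V^*$ is the union of the convex cores of the noncyclic subgroups of $\pi_1S$ carried by the components of $V$. Therefore
\begin{equation}\label{E:monotone}
 \text{if $V$ can be homotoped in $S$ into $V'$, then } V^*\subset (V')^*.
\end{equation}
For a region $A$ we write $fA=f(A)^*$. This action preserves inclusions and areas.

A finite union of regions lies in a smallest region, its \emph{hull}, obtained by straightening a regular neighborhood. So does a finite union of curves each of which crosses another. Taking hulls commutes with $f$.

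Choose a core $Y$ with $\chi(Y)=\chi(f)$, and put $B_\pm=(\overline U_\pm)^*$. These two regions have disjoint interiors, the rest of $S$ has area $2\pi|\chi(f)|$, and $f^{\pm1}B_\pm\subset B_\pm$. By \eqref{E:monotone}, $f^nB_+$ eventually lies in any given neighborhood of the attracting ends, and similarly for $f^{-n}B_-$. Since $U_\pm-f^{\pm1}(U_\pm)$ is a fundamental domain for $\cU_\pm\to S_\pm$, we also have
\begin{equation}\label{E:shift}
 \area(B_\pm-f^{\pm1}B_\pm)=2\pi|\chi(S_\pm)|.
\end{equation}

Call a region $A$ \emph{positive} if $f^nA\subset B_+$ for some $n\ge0$. Equivalently, $A$ can be homotoped into $f^{-n}(U_+)$ for some $n\ge 0$. Define \emph{negative} regions in the same way using $f^{-1}$ and $B_-$.

\subsection{Short junctures}

\begin{proposition}\label{P:junctures}
There are a positive region $A_+\supset B_+$ and a negative region $A_-\supset B_-$, disjoint from each other, such that $f^{\pm1}A_\pm\subset A_\pm$ and $\partial A_\pm$ is $L_0$-short, where $L_0=5\pi|\chi(f)|/\beta$.
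\end{proposition}

\begin{proof}
Consider the family of positive regions contained in $\overline{S-B_-}$. It contains $B_+$ and is closed under $f$ and under taking hulls of finite unions. If a member $A$ contains $B_+$, then $\area(A-B_+)$ is a multiple of $2\pi$ and is at most $2\pi|\chi(f)|$. Let $A_+$ maximize this area. Taking hulls shows that $A_+$ contains every member of the family. In particular, $fA_+\subset A_+$.

In the same way there is a largest negative region $A_-$ in $\overline{S-A_+}$, and it contains $B_-$ and $f^{-1}A_-$. A common boundary curve of $A_+$ and $A_-$ would be reducing, so these regions are disjoint. The compact region $Z$ between them has $|\chi(Z)|\le|\chi(f)|$. Triangulate $Z$ with five triangles in each pair of pants of some pants decomposition.

The inclusion of $S=S\times\{0\}$ in $\widetilde M_\infty$ is homotopic to a map $\Phi$ that sends $A_\pm$ into $f^{\mp n}(U_\pm)\times\{\pm\infty\}$ for some $n$. Straighten $\Phi$ on the triangles of $Z$, fixing the vertices. The edges in $\partial Z$ stay in the totally geodesic boundary, so the homotopy extends over $A_\pm$ within $\partial\widetilde M_\infty$ and with compact support. Now $\Phi|_Z$ has area at most $5\pi|\chi(f)|$.

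Let $u(x)$ be the distance from $\Phi(x)$ to $\cU_+\times\{\infty\}$. Then $u=0$ on $A_+$, and $u\ge\beta$ on $A_-$ by (F5). The coarea inequality gives
\[
 \int_0^\beta \operatorname{length}\bigl(\Phi|_{u^{-1}(t)}\bigr)\,dt\le 5\pi|\chi(f)|.
\]
By Sard's theorem, applied on each simplex, we can choose $t\in(0,\beta)$ so that $V=\{u\le t\}$ is a subsurface and $\Phi|_{\partial V}$ has length at most $L_0$.

Compose $\Phi|_V$ with the retraction of the collar onto $\cU_+\times\{\infty\}$, and then project to $S$. The resulting map is homotopic to the inclusion of $V$. Its image lies in the union of $f^{-n}(U_+)$ and a compact subset of $\cU_+$, hence in some $f^{-n'}(U_+)$. Thus $V^*$ is positive. Since $A_+\subset V\subset\overline{S-B_-}$, the maximality of $A_+$ and \eqref{E:monotone} give $V^*=A_+$. Each curve of $\partial A_+$ is therefore isotopic to a component of $\partial V$, and so is $L_0$-short. The same argument with the distance to $\cU_-\times\{-\infty\}$ applies to $A_-$.
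\end{proof}

Keep the notation $Z$ for the region between $A_+$ and $A_-$, and set
\[
 \Delta_\pm=\overline{A_\pm-f^{\pm1}A_\pm},\qquad
 \Sigma=Z\cup\Delta_+=\overline{S-(A_-\cup fA_+)},\qquad c=|\chi(f)|+\xi(f).
\]
The sets $A_\pm-B_\pm$ and $f^{\pm1}A_\pm-f^{\pm1}B_\pm$ have the same finite area, so \eqref{E:shift} gives $\chi(\Delta_\pm)=\chi(S_\pm)$. Hence $Z$, $\Delta_\pm$ and $\Sigma$ are compact regions with $|\chi|\le c$ and $L_0$-short boundary.

\subsection{Orbits of curves}

The next lemma is a variant of \cite[Lemma 3.1]{Lower}, and the idea of its proof is the same.

\begin{lemma}\label{L:orbits}
Each $f$-orbit of curves has at most $N=3c(c+1)$ members in $\Sigma$.
\end{lemma}

\begin{proof}
The region $\Sigma$ is the intersection of $\overline{S-A_-}$, which $f$ maps into itself, and $\overline{S-fA_+}$, which $f^{-1}$ maps into itself. So the iterates of a curve that lie in $\Sigma$ are consecutive. Suppose that $\alpha,f\alpha,\dots,f^N\alpha$ all lie in $\Sigma$. They are distinct, and $\Sigma$ contains at most $3c$ disjoint curves. Hence $\alpha$ crosses $h\alpha$ for some $h=f^k$ with $1\le k\le 3c$.

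For $1\le j\le c+1$, let $H_j\subset\Sigma$ be the hull of $\alpha\cup h\alpha\cup\dots\cup h^j\alpha$. These regions increase with $j$ and have $1\le|\chi(H_j)|\le c$, so $H_j=H_{j+1}$ for some $j$. Then $hH_j\subset H_{j+1}=H_j$, and equality holds by area. The curves of $\partial H_j$ are therefore periodic, a contradiction.
\end{proof}

\section{Interpolation and pants distance}\label{S:interpolation}

In this section $W\subset S$ is any compact connected region, and $a=50|\chi(W)|$. Recall that multicurves in $W$ contain $\partial W$.

\begin{definition}
For a multicurve $Q$ in $W$, let $\cX(Q)$ be the set of $X\in\Teich(W)$ such that
\begin{align}
 \ell(\delta)^2&\le a\,e^{\ell_X(\delta)} &&\text{for every curve $\delta$ in $W$,}\label{E:X1}\\
 \ell_X(\gamma)&\le 4\,\ell(\gamma)^2 &&\text{for every $\gamma\in Q$.}\label{E:X2}
\end{align}
\end{definition}

Thus a curve that is short in $X$ is short in $M$, and the converse holds for the curves of $Q$. Enlarging $Q$ makes $\cX(Q)$ smaller.

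\subsection{Surfaces of bounded area}

\begin{lemma}\label{L:path}
If two pants decompositions $P$ and $P'$ of $W$ contain $Q$, then there is a path in $\cX(Q)$ from a point of $\cX(P)$ to a point of $\cX(P')$.
\end{lemma}

\begin{proof}
\emph{Triangulations.} Thicken the curves of $P$ to disjoint annuli. View each annulus as a unit square with its vertical sides glued, cut into two triangles by a diagonal. Extend this to a triangulation $T$ of $W$ with no further vertices. There are at most $3|\chi(W)|$ annuli and five triangles in each pair of pants, so $T$ has at most $11|\chi(W)|$ triangles.

Construct $T'$ from $P'$ in the same way, using the same triangulated annuli about $Q$. Each complementary component of these annuli contains equally many vertices of $T$ and $T'$, so after an isotopy the vertex sets agree. By (F3) we may assume that $T'$ is obtained from $T$ by flips outside the annuli about $Q$. We give the triangles affine structures, and perform each flip by identifying its two triangles affinely with the halves of a square.

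\emph{Maps.} Regard the universal cover of $M$ as a convex subset of the hyperboloid in $\mathbb R^{3,1}$, and let $\mathcal C$ be the convex cone of its positive multiples. Let $p$ be a $\pi_1W$-equivariant map from the lifted vertices of a triangulation to $\mathcal C$. Extending $p$ affinely over the triangles and projecting radially defines a map $W\to M$ homotopic to the inclusion. It is smooth on each triangle and takes it to a geodesic triangle, possibly degenerate, of area less than $\pi$.

Choose $p$ for $T$ so that, in each lifted annulus, the two ends of each vertical edge go to a single point on the axis of the stabilizer of that annulus. Let $\phi_0$ be the resulting map. On the annulus about $\gamma\in P$ it is independent of the vertical coordinate $y$, and it runs once around the geodesic representative of $\gamma$. Choose $p'$ and $\phi_1$ for $T'$ in the same way, with $p'=p$ on the annuli about $Q$.

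To join $\phi_0$ to $\phi_1$, first move $p$ linearly to $p'$, keeping the triangulation $T$. Then carry out the flips one at a time. To replace the diagonal $v_1v_3$ of a square by $v_2v_4$, draw both diagonals and move the value at the center linearly from $\frac12(p'(v_1)+p'(v_3))$ to $\frac12(p'(v_2)+p'(v_4))$. This gives a homotopy $\phi_t$ that is stationary on the annuli about $Q$. At most two extra triangles are present at any time, so each $\phi_t$ has area at most $13\pi|\chi(W)|$.

\emph{Metrics.} Let $h_P$ be the tensor equal to $\ell(\gamma)^{-2}dy^2$ on the annulus about each $\gamma\in P$, and to zero elsewhere. Define $h_{P'}$ and $h_Q$ similarly. Consider the path of positive semidefinite tensors
\[
 \phi_0^*g_M+h_P\ \longrightarrow\ \phi_0^*g_M+h_Q\ \longrightarrow\ \phi_1^*g_M+h_Q\ \longrightarrow\ \phi_1^*g_M+h_{P'},
\]
whose outer legs are linear and whose middle leg is $\phi_t^*g_M+h_Q$. These tensors are smooth on the triangles of a common subdivision and vary continuously in the uniform norm. For $\gamma\in Q$, the annulus about $\gamma$ is at all times a Euclidean cylinder of circumference $\ell(\gamma)$, area $1$ and modulus $\ell(\gamma)^{-2}$. The same holds for $\gamma\in P$ at the start and for $\gamma\in P'$ at the end. The total area never exceeds $(13\pi+3)|\chi(W)|<a$.

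Add a small multiple of a fixed piecewise Euclidean metric. We obtain a continuous path of piecewise smooth Riemannian metrics of area less than $a$, in which the annuli just listed have moduli at least $\frac\pi4\ell(\gamma)^{-2}$. Each of these metrics $g$ dominates some $\phi_t^*g_M$, so $\ell(\delta)\le\ell_g(\delta)$ for all curves $\delta$. By (F4), uniformization gives the required path.
\end{proof}

\begin{corollary}\label{C:short}
If $\partial W$ is $r$-short, then $W$ has an $r'$-short pants decomposition, where $r'$ depends only on $r$ and $\chi(W)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:path} there is some $X\in\cX(\partial W)$. By \eqref{E:X2} and (F1), it has a pants decomposition with $\ell_X\le b(4r^2)$. Now apply \eqref{E:X1}.
\end{proof}

\subsection{Counting short curves}

Write $n_L(W)$ for the number of $L$-short curves in $W$.

\begin{proposition}\label{P:count}
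Given $L_1$, there are $K$ and $L$, depending only on $L_1$ and $\chi(W)$, such that any two $L_1$-short pants decompositions of $W$ satisfy $d(P,P')\le K\,n_L(W)$.
\end{proposition}

\begin{proof}
We may assume that $\partial W$ is $L_1$-short. Put $b_0=b(4L_1^2)$ and $L=\sqrt{ae^{b_0}}$. By \eqref{E:X2} and (F1), every $X\in\cX(\partial W)$ has a pants decomposition with $\ell_X\le b_0$.

Call a curve \emph{active} for a multicurve $Q$ if its geodesic meets a component of $W-Q$ that is not a pair of pants. Define
\[
 \cS(Q)=\{\delta \text{ active for } Q:\ \ell_X(\delta)\le b_0\text{ for some }X\in\cX(Q)\}.
\]
These curves are $L$-short by \eqref{E:X1}. The proposition thus follows from the case $Q=\partial W$, $r=L_1$ of the next claim. In the induction $r$ will grow, but $b_0$ stays fixed.

\begin{claim}
For each $k\ge0$ and $r>0$ there is $K_k(r)$, depending otherwise only on $b_0$ and $\chi(W)$, with the following property. If $P$ and $P'$ are $r$-short pants decompositions containing $Q$, and $|P-Q|=k$, then $d(P,P')\le K_k(r)\,|\cS(Q)|$.
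\end{claim}

If $k=0$ then $P=P'$. Let $k\ge1$, and assume the claim for $k-1$ and all $r$.

\emph{An open cover of $\cX(Q)$.} Put $s=\sqrt{ae^{2b_0+8r^2}}$, so that $s^2\ge 2b_0+8r^2$. Let $\Gamma$ be the set of $s$-short curves in $W$ that are disjoint from $Q$ and do not belong to it. It contains $P-Q$ and $P'-Q$. For $\gamma\in\Gamma$, the set
\[
 \cO(\gamma)=\{X\in\cX(Q):\ \ell_X(\gamma)<5s^2\}
\]
is open in $\cX(Q)$, and by \eqref{E:X2},
\begin{equation}\label{E:nested}
 \cX(Q\cup\gamma)\subset\cO(\gamma).
\end{equation}

For each curve $\delta$ active for $Q$ we fix a curve $\hat\delta$, disjoint from $Q$ and not in $Q$. If $\delta$ does not cross $Q$, take $\hat\delta=\delta$. Otherwise choose an arc of $\delta$ in a component of $W-Q$ that is not a pair of pants. In that component, take a regular neighborhood of the arc together with the boundary curves it meets. This neighborhood has a nonperipheral boundary curve, which we call $\hat\delta$. The choice is topological, and for every $X$,
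\[
 \ell_X(\hat\delta)\le 2\ell_X(\delta)+2\max_{\gamma\in Q}\ell_X(\gamma).
\]
If $X\in\cX(Q)$ and $\ell_X(\delta)\le b_0$, the right side is at most $2b_0+8r^2$. So by \eqref{E:X1},
\begin{equation}\label{E:surgery}
 X\in\cX(Q)\text{ and }\ell_X(\delta)\le b_0\quad\Longrightarrow\quad \hat\delta\in\Gamma\text{ and }X\in\cO(\hat\delta).
\end{equation}
Since $Q$ is not a pants decomposition, every pants decomposition contains an active curve. Hence every $X\in\cX(Q)$ has an active curve with $\ell_X\le b_0$, and the sets $\cO(\gamma)$ cover $\cX(Q)$.

\emph{A shortest chain.} Cover the path of Lemma~\ref{L:path} by these sets, using \eqref{E:nested} at its endpoints. We obtain $\gamma_0,\dots,\gamma_m\in\Gamma$ with $\gamma_0\in P$, $\gamma_m\in P'$, and $\cO(\gamma_{i-1})\cap\cO(\gamma_i)\ne\emptyset$ for $1\le i\le m$. Among all such sequences in $\Gamma$, choose one with $m$ least. Then each $\cO(\gamma)$ meets at most three of the sets $\cO(\gamma_i)$, since otherwise $\gamma$ would give a shortcut. Put
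\[
 \cS_i=\{\delta\text{ active for }Q:\ \ell_X(\delta)\le b_0\text{ for some }X\in\cO(\gamma_i)\}.
\]
This is a nonempty subset of $\cS(Q)$. It contains $\cS(Q\cup\gamma_i)$ by \eqref{E:nested}, because a curve active for $Q\cup\gamma_i$ is active for $Q$. If $\delta\in\cS_i$, then $\cO(\hat\delta)$ meets $\cO(\gamma_i)$ by \eqref{E:surgery}. So each $\delta$ lies in at most three of the $\cS_i$, and
\begin{equation}\label{E:three}
 \sum_{i=0}^m|\cS_i|\le 3\,|\cS(Q)|.
\end{equation}

\emph{A path of pants decompositions.} For $1\le i\le m$ choose $X_i\in\cO(\gamma_{i-1})\cap\cO(\gamma_i)$, and let $R=b(5s^2)$. By (F1) there are pants decompositions $P'_{i-1}\supset Q\cup\gamma_{i-1}$ and $P_i\supset Q\cup\gamma_i$ with $\ell_{X_i}\le R$. By (F2),
\[
 d(P'_{i-1},P_i)\le D(R)\le D(R)\,|\cS_i|.
\]
Set $P_0=P$ and $P'_m=P'$. By \eqref{E:X1}, all of these decompositions are $r'$-short for $r'=\max\{r,\sqrt{ae^R}\}$. Since $P_i$ and $P'_i$ both contain $Q\cup\gamma_i$, the inductive hypothesis gives
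\[
 d(P_i,P'_i)\le K_{k-1}(r')\,|\cS(Q\cup\gamma_i)|\le K_{k-1}(r')\,|\cS_i|.
\]
Add these inequalities along $P_0,P_0',P_1,P_1',\dots,P_m,P_m'$ and apply \eqref{E:three}. This proves the claim with $K_k(r)=3\bigl(K_{k-1}(r')+D(R)\bigr)$.
\end{proof}

\section{The volume bound}\label{S:volume}

The last ingredient is a standard packing estimate; compare \cite[Lemma 4.8]{Brock1}.

\begin{lemma}\label{L:packing}
The number of primitive closed geodesics of length at most $L$ in $M$ is at most $\nu(L)\Vol(M)$, where $\nu(L)$ depends only on $L$.
\end{lemma}

\begin{proof}
Work in the double of $M$, a closed hyperbolic manifold. Let $\varepsilon$ be a Margulis constant and let $v(\rho)$ be the volume of a ball of radius $\rho$ in $\mathbb H^3$. Choose a maximal $\varepsilon$-separated set $F$ in the thick part, where the injectivity radius is at least $\varepsilon/2$. Then $|F|\le 2\Vol(M)/v(\varepsilon/2)$.

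A primitive closed geodesic of length at most $L$ either meets the thick part or is the core of a Margulis tube. In the second case, some power of it is homotopic to a loop of length $\varepsilon$ based on the boundary of the tube. In both cases a nonzero power is homotopic to a loop of length at most $L+3\varepsilon$ based at a point of $F$. Counting orbit points in $\mathbb H^3$ shows that each point of $F$ carries at most $v(L+4\varepsilon)/v(\varepsilon/2)$ homotopy classes of such loops. Each nontrivial class determines just one primitive geodesic.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and \ref{T:pants}]
We use the regions of Section~\ref{S:cores}. The numbers $c$, $L_0$ and $N$ depend only on the capacity, and so will all the constants below.

By Corollary~\ref{C:short}, applied to each component, there are $L_1$-short pants decompositions $P_Z$, $P_+$ and $P_-$ of $Z$, $\Delta_+$ and $\Delta_-$. Since $f^{\pm n}A_\pm$ leaves every compact set, the regions $Z$, $f^n\Delta_+$ and $f^{-n}\Delta_-$ for $n\ge0$ form a locally finite tiling of $S$. Hence
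\[
 P=P_Z\cup\bigcup_{n\ge0}f^nP_+\cup\bigcup_{n\ge0}f^{-n}P_-
\]
is a pants decomposition of $S$. Both $P$ and $fP$ are $L_1$-short, because $\ell$ is $f$-invariant.

By construction, $P$ and $fP$ restrict to the same pants decompositions of $fA_+$ and of $A_-$, boundary curves included. So both contain $\partial\Sigma$, and they differ only inside $\Sigma$. Apply Proposition~\ref{P:count} to each component of $\Sigma$, taking the largest $K$ and $L$ that occur for $|\chi(W)|\le c$. By Lemma~\ref{L:orbits}, at most $N$ curves in $\Sigma$ give the same primitive geodesic in $M$. Together with Lemma~\ref{L:packing}, this yields
\[
 \tau(f)\le d(P,fP)\le K\,n_L(\Sigma)\le KN\nu(L)\,\Vol(\overline M_f).
\]
Take $E=\max\{L_1,KN\nu(L)\}$ and $C=1/E$.
\end{proof}

\begin{remark}
The component of the pants graph containing $P$ is $f$-invariant. The pants decomposition it induces on $\partial\overline M_f$ consists of geodesic representatives of curves of $P$, so their lengths are at most $E$. By the upper bound of \cite{Upper}, the translation length of $f$ on this component is at most $EV_{\rm oct}\,\tau(f)$. This recovers \cite[Theorem 1.2]{Lower}, by the same deduction as is used there.
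\end{remark}

\end{document}
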